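\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\rest}{{\ast}}
\newcommand{\voters}[2]{[#1\dots #2]}

\title{Short Proofs of the Indecisiveness of\\
Kelly-Strategyproof Social Choice Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social choice function (SCF) selects a non-empty set of alternatives on the
basis of the voters' preferences. Brandt, Bullinger, and Lederer proved three
theorems on Kelly-strategyproof SCFs for weak preferences: \emph{(i)} such an
SCF cannot be both rank-based and Pareto-optimal, \emph{(ii)} if it is
support-based and Pareto-optimal, it always selects a top alternative of each
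voter, and \emph{(iii)} if it is non-imposing, it sometimes selects a
Condorcet loser. We give short, self-contained proofs of all three theorems,
with the original bounds on the numbers of voters and alternatives. The
original proofs rest on an analysis of the power of arbitrary groups of voters.
We only need to know when all voters but one can impose an alternative. For
\emph{(iii)}, this follows in one paragraph by considering a smallest choice
set. For \emph{(ii)}, a single family of profiles then removes a voter from any
counterexample.
\end{abstract}

\section{Introduction}

A voting rule is strategyproof if no voter ever gains by misreporting his
preferences. By the theorem of \citet{Gib73} and \citet{Sat75}, a
strategyproof rule that always picks one winner is dictatorial unless it has at
most two possible outcomes. For social choice functions (SCFs) that may return
several winners, much depends on how voters compare sets. Demanding notions of
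strategyproofness again lead to impossibilities \citep[e.g.,][]{DS00,Ben02}.
The notion of \citet{Kel77} is much weaker: a deviation only counts as a gain
if every new winner is at least as good as every old winner.

Several Condorcet extensions are Kelly-strategyproof for strict preferences
\citep{Bra15}. When voters may report ties, the Pareto rule is still
strategyproof \citep{Fel79}, but no Condorcet extension is \citep{Bra15}, and
neither is any Pareto-optimal SCF that only depends on majority margins
\citep{BSS22}. \citet{BBL22}, henceforth BBL, went considerably further with
three theorems on rank-based, support-based, and non-imposing SCFs
(Theorems~\ref{thm:rank}, \ref{thm:support}, and~\ref{thm:loser} below). Their
proofs, which are the simplest earlier ones we know of, rely on two long lemmas
about decisive, nominating, and vetoing groups of voters.

In this paper, we reprove the three theorems at full strength and without using
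any earlier result. The only group whose power we need to understand is that of
all voters but one. Two arguments account for most of the savings.

The first concerns non-imposing SCFs. BBL turn the power to veto an alternative
into the power to impose one by an induction over subsets of alternatives that
tracks several families of profiles. We instead take a counterexample with as
few unwanted winners as possible and modify it twice to obtain one with fewer
(Lemma~\ref{lem:loser}). The second concerns support-based SCFs. BBL shrink
decisive groups by an induction whose step involves nine profiles in addition
to an inner iteration. We shrink the electorate instead. This takes one family
of profiles and needs no statement about smaller groups.

The remaining ideas are due to BBL, and we only present them more economically.
Lemma~\ref{lem:nominator} is the one-voter case of their first lemma and
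follows its outline. The exchanges of ranks and of pairwise comparisons between
two voters in Theorems~\ref{thm:rank} and~\ref{thm:support} are theirs. So are
the reduction to four voters and the line of attack in Theorem~\ref{thm:loser}.
In each of Theorems~\ref{thm:rank} and~\ref{thm:loser}, we display four
profiles where they display nine.

\section{The Model}

There are a set $N=\{1,\dots,n\}$ of voters and a set $A$ of $m$ alternatives.
We write $\voters{k}{\ell}$ for the possibly empty set of voters $i$ with
$k\le i\le\ell$. A \emph{profile} $R$ assigns to each voter $i$ a complete and
transitive relation $\succsim_i$ on $A$, with strict part $\succ_i$ and
indifference part $\sim_i$. The sets of best and worst alternatives of voter
$i$ are $T_i(R)$ and $B_i(R)$. An \emph{SCF} $f$ maps every profile $R$ to a
non-empty \emph{choice set} $f(R)\subseteq A$.

We specify a relation by listing its indifference classes from best to worst.
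The symbol $\rest$ stands for \emph{one class containing all alternatives not
otherwise listed}, and is ignored if there are none. Thus $a,\rest,b$ has $a$
first, $b$ last, and everything else tied in between, while $\rest$ alone is
complete indifference. The letters $a,b,c,d,e$ denote distinct alternatives.

\subsection{Axioms for Social Choice Functions}

Let $s_{xy}(R)=|\{i\in N\colon x\succ_i y\}|$ be the \emph{support} of $x$
against $y$. We say that $x$ \emph{Pareto-dominates} $y$ if $s_{xy}(R)>0$ and
$s_{yx}(R)=0$, and that $y$ is the \emph{Condorcet loser} if
$s_{xy}(R)>s_{yx}(R)$ for all $x\neq y$. An SCF is \emph{Pareto-optimal} if it
never chooses a Pareto-dominated alternative, and it has the \emph{Condorcet
loser property} if it never chooses a Condorcet loser. It is
\emph{non-imposing} if every singleton is the choice set of some profile.

\subsection{Strategyproofness}

Following \citet{Kel77}, voter $i$ \emph{prefers} a set $X$ to a set $Y$ if
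$x\succsim_i y$ for all $x\in X$ and $y\in Y$, and at least one of these
comparisons is strict. An SCF $f$ is \emph{strategyproof} if there is no
profile $R$ in which a voter can obtain a choice set that he prefers to $f(R)$
by changing only his own report. Every strategyproof SCF obeys the following
rules, the first two of which are taken from BBL.

\begin{description}
\item[(SP1)] If $f(R)\subseteq B_i(R)$, the choice set stays within $B_i(R)$
when voter $i$ changes his report.
\item[(SP2)] If $f(R)\subseteq Y$, the choice set stays within $Y$ when any
number of voters switch to relations whose top class is $Y$.
\item[(SP3)] If voter $i$ can obtain $\{a\}$ by changing his report in $R$, and
$f(R)$ contains no $x$ with $x\succ_i a$, then $x\sim_i a$ for all $x\in f(R)$.
\end{description}

If (SP1) or (SP3) failed, voter $i$ would gain by the change in question. For
(SP2), let the voters switch one at a time. The first voter whose switch takes
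the choice set outside of $Y$ would gain by switching back.

\subsection{Nominators and Near Unanimity}

Voter $i$ is a \emph{nominator} for $f$ if $f(R)\cap T_i(R)\neq\emptyset$ for
every profile $R$. A group of voters \emph{enforces} $a$ if the choice set is
$\{a\}$ whenever all its members uniquely top-rank $a$. An SCF satisfies
\emph{near unanimity} \citep{Ben02} if every group of $n-1$ voters enforces
every alternative.

\subsection{Rank-Basedness and Support-Basedness}

The \emph{rank tuple} of $x$ for voter $i$ is
$(|\{y\colon y\succ_i x\}|,\,|\{y\colon y\sim_i x\}|)$. The \emph{rank vector}
of $x$ lists its $n$ rank tuples in lexicographic order, so it does not record
which voter contributes which tuple. An SCF is \emph{rank-based} if $f(R)$ only
depends on the rank vector of each alternative, and \emph{support-based} if
$f(R)$ only depends on the supports $s_{xy}(R)$.

\section{Results}

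The first two theorems share the following lemma.

\begin{lemma}\label{lem:nominator}
Let $f$ be a Pareto-optimal and strategyproof SCF and $m\ge3$. If voter $j$ is
not a nominator, then $N\setminus\{j\}$ enforces every alternative.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Let $R$ be any profile for which $Y=f(R)$ is disjoint from
$T_j(R)$, and let $a$ be a $\succsim_j$-best element of $Y$. We show that
$N\setminus\{j\}$ enforces $a$. Fix $t\in T_j(R)$ and consider these profiles.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
R^1: & j:\ t,a,\rest & N\setminus\{j\}:\ Y,\rest\\[2pt]
R^2: & j:\ t,\rest,a & N\setminus\{j\}:\ a,t,\rest
\end{array}
\]
Starting from $R$, let the other voters switch to $Y,\rest$. By (SP2), the
choice set stays within $Y$. Voter $j$ can now move to $R^1$, where $a$
Pareto-dominates every alternative outside of $\{a,t\}$. Under $\succsim_j$, he
prefers both $\{t\}$ and $\{a,t\}$ to every non-empty subset of $Y$, so
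$f(R^1)=\{a\}$.

By (SP2), the choice set is still $\{a\}$ after the other voters switch to
$a,t,\rest$. Voter $j$ can now move to $R^2$, where $t$ Pareto-dominates every
alternative outside of $\{a,t\}$. Again he would gain if $t$ were chosen, so
$f(R^2)=\{a\}$. Applying (SP1) to voter $j$ and then (SP2) to the others shows
that $N\setminus\{j\}$ enforces $a$.

\medskip
\textbf{Step 2:} As $j$ is not a nominator, Step~1 yields an alternative $a$
that $N\setminus\{j\}$ enforces. For any $b\neq a$, let voter $j$ report
$\rest,b,a$ and the others $\{a,b\},\rest$. Since the others could obtain
$\{a\}$, the choice set lies within $\{a,b\}$ by (SP2). It equals $\{b\}$
because $b$ Pareto-dominates $a$. As $m\ge3$, voter $j$ does not top-rank $b$,
so Step~1 shows that $N\setminus\{j\}$ enforces $b$ as well.
\end{proof}

\subsection{Rank-Based SCFs}

A voter whose worst alternative is the only winner can change his report
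without effect. Rank-basedness passes his changes on to the other voters until
the winner is Pareto-dominated.

\begin{theorem}[BBL]\label{thm:rank}
If $m\ge4$ and $n\ge3$, or if $m\ge5$ and $n\ge2$, no rank-based SCF is both
Pareto-optimal and strategyproof.
\end{theorem}

\begin{proof}
Suppose that $f$ is such an SCF.

\medskip
\textbf{Claim 1: Voter 1 is not a nominator.}
Consider $R^1$ if $n\ge3$, and $R^2$ if $n=2$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
R^1: & 1:\ \{c,d\},\rest & 2:\ \{a,b\},\rest & \voters{3}{n}:\ a,\rest\\[2pt]
R^2: & 1:\ \{c,d\},a,\rest & 2:\ \{a,b\},e,\rest &
\end{array}
\]
In either profile, $a$ Pareto-dominates $b$, and $b$, $c$, and $d$ have the
same rank vector. Exchanging the names of $b$ and $c$ throughout the profile
therefore preserves all rank vectors and makes $c$ Pareto-dominated. Hence $c$
is not chosen, and likewise $d$ is not chosen.

\medskip
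\textbf{Claim 2: For each $k\in\{1,\dots,n\}$, the choice set is $\{a\}$
whenever the voters in $\voters{2}{k}$ report $\{a,b\},\rest,d$ and those in
$\voters{k+1}{n}$ report $a,\rest$.}
For $k=1$, this follows from Claim~1 and Lemma~\ref{lem:nominator}. Assume it
for some $k<n$ and consider the following profiles, in which the voters not
shown report as in the claim.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
R^3: & 1:\ \{c,d\},\rest,a & k+1:\ \{a,b\},\rest,d\\[2pt]
R^4: & 1:\ \{b,d\},\rest,a & k+1:\ \{a,c\},\rest,d
\end{array}
\]
In both, voter $k+1$ can obtain $\{a\}$ by reporting $a,\rest$, so (SP2) gives
$f(R^3)\subseteq\{a,b\}$ and $f(R^4)\subseteq\{a,c\}$. The two profiles have
the same rank vectors, and thus $f(R^3)=f(R^4)=\{a\}$. By (SP1), voter~1 can
change his report in $R^3$ arbitrarily, which proves the claim for $k+1$.

\medskip
Now take $k=n$ and let voter~1 report $b,\rest$. Then $a$ is chosen although
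$b$ Pareto-dominates it, a contradiction.
\end{proof}

\subsection{Support-Based SCFs}

For support-based SCFs, we show that a counterexample remains one after a voter
is deleted.

\begin{theorem}[BBL]\label{thm:support}
If $m\ge3$, all voters are nominators for every support-based SCF that is
Pareto-optimal and strategyproof.
\end{theorem}

\begin{proof}
Let $f$ be a counterexample with as few voters as possible. Pareto-optimality
rules out $n=1$. Permuting the voters does not affect the supports, so no voter
is a nominator, and $f$ satisfies near unanimity by Lemma~\ref{lem:nominator}.
For $k\in\{2,\dots,n\}$, define
\[
R^k:\qquad 1:\ \rest,\{a,b\}\qquad 2:\ a,\rest,b\qquad
\voters{3}{k}:\ b,a,\rest\qquad \voters{k+1}{n}:\ \{a,b\},\rest
\]
and let $\bar R^k$ be the same profile except that voter~1 reports
$\rest,b,a$.

In $R^2$, the voters in $\voters{3}{n}$ could obtain $\{a\}$ by top-ranking $a$
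uniquely, so $f(R^2)\subseteq\{a,b\}$ by (SP2). Whenever
$f(R^k)\subseteq\{a,b\}$, (SP1) gives $f(\bar R^k)\subseteq\{a,b\}$. Moreover,
$\bar R^k$ and $R^{k+1}$ have the same supports for $k<n$: they only differ in
whether voter~1 or voter $k+1$ breaks his tie in favor of $b$. It follows that
$f(\bar R^n)\subseteq\{a,b\}$.

In $\bar R^n$, voter~1 can obtain $\{b\}$ by near unanimity, so
$f(\bar R^n)=\{b\}$ by (SP3). Since $b$ is the worst alternative of voter~2,
(SP1) shows that the choice set is still $\{b\}$ when he becomes completely
indifferent. Fixing his report at $\rest$ thus defines an SCF for the other
$n-1$ voters for which voter~1, whose top class in $\bar R^n$ is
$A\setminus\{a,b\}$, is not a nominator. This SCF is support-based,
Pareto-optimal, and strategyproof, contradicting the minimality of $n$.
\end{proof}

\subsection{Non-Imposing SCFs}

Without Pareto-optimality, near unanimity has to come from the ability of $n-1$
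voters to turn any alternative into the Condorcet loser.

\begin{lemma}\label{lem:loser}
If $n\ge3$, every strategyproof and non-imposing SCF with the Condorcet loser
property satisfies near unanimity.
\end{lemma}

\begin{proof}
By non-imposition and (SP2), $N$ enforces every alternative. Suppose that
$N\setminus\{j\}$ does not enforce $a$. Among the profiles $R$ with
$f(R)\neq\{a\}$ in which all voters other than $j$ uniquely top-rank $a$,
choose one that minimizes $|f(R)\setminus\{a\}|$. Pick
$b\in f(R)\setminus\{a\}$ and let $Z=(f(R)\cup\{a\})\setminus\{b\}$.

First let voter $j$ switch to $b,Z,\rest$. The choice set does not become
$\{a\}$, because he now prefers $f(R)$ to $\{a\}$ and could switch back. Then
let the other voters switch to $a,\rest,b$, and call the resulting profile
$R'$. We have $f(R')\neq\{a\}$, since otherwise (SP2) would give $\{a\}$ when
they switch back. As $n\ge3$, alternative $b$ is the Condorcet loser in $R'$
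and is not chosen. Voter $j$ can obtain $\{a\}$ by top-ranking it uniquely, so
(SP3) yields $f(R')\subseteq Z$. Hence
$f(R')\setminus\{a\}\subseteq f(R)\setminus\{a,b\}$, contradicting the choice
of $R$.
\end{proof}

\begin{theorem}[BBL]\label{thm:loser}
If $m\ge3$ and $n\ge4$, no strategyproof and non-imposing SCF has the Condorcet
loser property.
\end{theorem}

\begin{proof}
Let $f$ be a counterexample with as few voters as possible. By
Lemma~\ref{lem:loser}, it satisfies near unanimity. Fixing one voter's report
at $\rest$ therefore preserves non-imposition, and it clearly preserves the
other two axioms. Hence $n=4$. The axioms do not refer to the names of voters
or alternatives, so everything we derive also holds after relabeling them.
Consider the following profiles.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l@{\qquad}l}
R^1: & 1:\ a,\rest,c & 2:\ a,\rest,c & 3:\ \{a,c\},\rest & 4:\ \rest,a\\[2pt]
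R^2: & 1:\ a,\rest,b & 2:\ b,a,\rest & 3:\ \{a,c\},\rest & 4:\ \rest,\{a,b\}\\[2pt]
R^3: & 1:\ a,c,\rest & 2:\ b,a,\rest & 3:\ \{a,c\},\rest & 4:\ c,\rest,a\\[2pt]
R^4: & 1:\ a,b,\rest & 2:\ b,a,\rest & 3:\ a,b,\rest & 4:\ b,a,\rest
\end{array}
\]

\textbf{Step 1:} \emph{If voters 1 and 2 uniquely top-rank $a$ and voter 3
reports $\{a,c\},\rest$, the choice set is $\{a\}$.}
In $R^1$, voter~3 can obtain $\{a\}$ by near unanimity, so
$f(R^1)\subseteq\{a,c\}$ by (SP2). Alternative $c$ loses every pairwise
comparison by two votes to one, so $f(R^1)=\{a\}$. Now apply (SP2) to voters~1
and~2 and (SP1) to voter~4.

\medskip
\textbf{Step 2:} \emph{If voter 1 uniquely top-ranks $a$, voter 2 reports
$b,a,\rest$, and voter 3 reports $\{a,c\},\rest$, the choice set lies within
$\{a,b\}$.}
In $R^2$, only voter~2 ranks $b$ above any alternative. Voters~1 and~3 rank $a$
above $b$, and voters~1 and~4 rank every remaining alternative above $b$. So
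$b$ is the Condorcet loser and is not chosen. Voter~2 can obtain $\{a\}$ by
Step~1, and thus $f(R^2)=\{a\}$ by (SP3). Now apply (SP2) to voter~1 and then
(SP1) to voter~4.

\medskip
\textbf{Step 3:} Step~2 gives $f(R^3)\subseteq\{a,b\}$. If voter~3 deviates
from $R^3$ to $\{b,c\},\rest$, Step~2 applies again, with voters $4,1,3,2$ in
place of $1,2,3,4$ and alternatives $c,a,b$ in place of $a,b,c$. He can thus
obtain a subset of $\{a,c\}$, and (SP2) gives $f(R^3)\subseteq\{a,c\}$. Hence
$f(R^3)=\{a\}$. Applying (SP2) to voters~1 and~3 and (SP1) to voter~4 yields
$f(R^4)=\{a\}$.

\medskip
Finally, $R^4$ is unchanged if we exchange $a$ with $b$, voter~1 with voter~2,
and voter~3 with voter~4. The same argument therefore yields $f(R^4)=\{b\}$, a
contradiction.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:loser} also gives the general statement proved by
BBL. Let $f$ be strategyproof and non-imposing, and let $I$ be a non-empty
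\emph{vetoing} group: whenever its members report a common relation with a
unique worst alternative, that alternative is not chosen. Suppose that
$S\supsetneq I$ enforces $a$, as $S=N$ does if $I\neq N$, and let
$j\in S\setminus I$. Repeat the proof with $S\setminus\{j\}$ in the role of the
other voters. Now $b\notin f(R')$ because $I$ is vetoing, and voter $j$ can
obtain $\{a\}$ because $S$ enforces $a$. So $S\setminus\{j\}$ enforces $a$, and
by induction so does $I$. By (SP2), $I$ is then \emph{decisive}: if its members
report a common relation, the choice set lies within their top class.
\end{remark}

\begin{remark}
Our proofs of Theorems~\ref{thm:support} and~\ref{thm:loser} use completely
indifferent voters, which the domain of these theorems admits. BBL use this
standard device in their main proof of Theorem~\ref{thm:loser} and mention that
it could serve for the other two theorems. They also give proofs that avoid
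such voters. We make no claim about that smaller domain.
\end{remark}

\section{Consequences for Randomized Social Choice}

A social decision scheme maps profiles to lotteries over $A$. Keeping only the
alternatives with positive probability turns it into an SCF, which is
rank-based or support-based whenever the scheme is. Pareto-optimality and
strategyproofness of this SCF are known as \emph{ex post} efficiency and
$\mathit{DD}$-strategyproofness of the scheme, and non-imposition and the
Condorcet loser property are defined for schemes in the same way. As BBL
observe, all three theorems therefore carry over to randomized social choice.

\section{Conclusion}

The three theorems of BBL can be proved along one route. A putative
counterexample must let all voters but one impose any alternative, either by
Pareto-optimality or by the Condorcet loser property. At most four profiles or
families of profiles then lead to a contradiction. In particular, none of the
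theorems requires a theory of decisive groups of intermediate size.

\begin{thebibliography}{99}

\bibitem[Beno\^{\i}t(2002)]{Ben02}
Beno\^{\i}t, J.-P. (2002).
Strategic manipulation in voting games when lotteries and ties are permitted.
\emph{Journal of Economic Theory}, 102(2), 421--436.

\bibitem[Brandt(2015)]{Bra15}
Brandt, F. (2015).
Set-monotonicity implies Kelly-strategyproofness.
\emph{Social Choice and Welfare}, 45(4), 793--804.

\bibitem[Brandt, Bullinger, and Lederer(2022)]{BBL22}
Brandt, F., Bullinger, M., \& Lederer, P. (2022).
On the indecisiveness of Kelly-strategyproof social choice functions.
\emph{Journal of Artificial Intelligence Research}, 73, 1093--1130.
arXiv:2102.00499. Preliminary version in AAMAS 2021.

\bibitem[Brandt, Saile, and Stricker(2022)]{BSS22}
Brandt, F., Saile, C., \& Stricker, C. (2022).
Strategyproof social choice when preferences and outcomes may contain ties.
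\emph{Journal of Economic Theory}, 202, 105447.

\bibitem[Duggan and Schwartz(2000)]{DS00}
Duggan, J., \& Schwartz, T. (2000).
Strategic manipulability without resoluteness or shared beliefs:
Gibbard-Satterthwaite generalized.
\emph{Social Choice and Welfare}, 17(1), 85--93.

\bibitem[Feldman(1979)]{Fel79}
Feldman, A. (1979).
Manipulation and the Pareto rule.
\emph{Journal of Economic Theory}, 21, 473--482.

\bibitem[Gibbard(1973)]{Gib73}
Gibbard, A. (1973).
Manipulation of voting schemes: A general result.
\emph{Econometrica}, 41(4), 587--601.

\bibitem[Kelly(1977)]{Kel77}
Kelly, J. S. (1977).
Strategy-proofness and social choice functions without single-valuedness.
\emph{Econometrica}, 45(2), 439--446.

\bibitem[Satterthwaite(1975)]{Sat75}
Satterthwaite, M. A. (1975).
Strategy-proofness and Arrow's conditions: Existence and correspondence
theorems for voting procedures and social welfare functions.
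\emph{Journal of Economic Theory}, 10(2), 187--217.

\end{thebibliography}

\end{document}
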